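\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title{An unconditional proof of Kumar's theorem\\ on the orbit closure of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every even $n$ and every partition $\lambda$ with at most $n$ parts, we prove that the irreducible representation of highest weight $n\lambda$ occurs in the coordinate ring of the orbit closure of the $n\times n$ determinant. Kumar obtained this under the Alon--Tarsi conjecture on Latin squares. Our proof is a computation modulo a prime, and it raises the admissible number of parts to $(2-o(1))n$.
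\end{abstract}

\section{Introduction}

A Latin square is called even or odd according to the product of the signs of all its rows and columns. In 1992 Alon and Tarsi \cite{AT} were led to the following conjecture by their work on graph colorings.

\begin{conj}[Alon--Tarsi]\label{c-AT}
If $n$ is even, then the number of even Latin squares of order $n$ differs from the number of odd ones.
\end{conj}

For odd primes $p$, the case $n=p+1$ was proved by Drisko \cite{Drisko} and the case $n=p-1$ by Glynn \cite{Glynn10}. The general case is open. It has several equivalent forms in invariant theory; see \cite{BI,HR,KL}.

One consequence of the conjecture belongs to geometric complexity theory. Let $E$ be the space of complex $n\times n$ matrices. The group $\GL(E)$ acts on the forms of degree $n$ on $E$, and we write $\Omega_n$ for the closure of the orbit of the determinant. A partition $\mu$ with at most $n^2$ parts \emph{occurs} in the coordinate ring $\CC[\Omega_n]$ if this ring contains a copy of the irreducible module $S_\mu E$. The question of which partitions occur is central to the approach of Mulmuley and Sohoni \cite{MS} to the permanent versus determinant problem. Kumar \cite[Corollary 6.2]{Kumar} gave the following conditional answer.

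\begin{thm}[Kumar]\label{t-Kumar}
Let $n$ be even, and assume that Conjecture \ref{c-AT} holds for $n$. Then $n\lambda=(n\lambda_1,n\lambda_2,\ldots)$ occurs in $\CC[\Omega_n]$ for every partition $\lambda$ with at most $n$ parts.
\end{thm}

Write $(r^\ell)$ for the partition with $\ell$ parts equal to $r$. By a result of Howe \cite{Howe}, see \cite[Section 2]{Kumar}, $(r^\ell)$ does not occur for $0<r<n$, and $(n,n)$ does not occur for odd $n$. Thus the factor $n$ cannot be lowered, and the parity assumption cannot be removed.

Much less has been established without the conjecture. For $n>2$, B\"urgisser, H\"uttenhain and Ikenmeyer \cite{BHI} showed that if $\lambda$ has at most $n$ parts and $n$ divides its size, then $2N\lambda$ occurs for some $0<N<n^{n^2-2n}$. B\"urgisser, Ikenmeyer and Panova \cite{BIP} proved occurrence for a large class of partitions with a very long first row. Amanov and Yeliussizov \cite{AY} studied the Kronecker coefficient $g((n^\ell),(n^\ell),(n^\ell))$, whose positivity is necessary for the occurrence of $(n^\ell)$. For even $n$ they proved positivity for $\ell\leqslant n$ under Conjecture \ref{c-AT}, and for $\ell\leqslant\sqrt n/2-1$ without it.

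Here we remove the hypothesis from Theorem \ref{t-Kumar} for every even $n$, and we allow nearly twice as many parts. Conjecture \ref{c-AT} holds for $n=2$, so we may take $n\geqslant4$.

\begin{thm}\label{t-main}
Let $n\geqslant4$ be even, and let $p$ be the largest prime less than $n$. Then $n\lambda$ occurs in $\CC[\Omega_n]$ for every partition $\lambda$ with at most $2p-2$ parts. In particular, it occurs for every $\lambda$ with at most $n$ parts.
\end{thm}

The second assertion follows from the first by Bertrand's postulate, which gives $p\geqslant n/2+1$. By \cite{BHP} we have in fact $2p-2=2n-O(n^{0.525})$. The first even order missed by the theorems of Drisko and Glynn is $n=26$, and there Theorem \ref{t-main} allows $44$ parts.

Let $\sk(\mu,\nu,\nu)$ be the multiplicity of the Specht module of shape $\mu$ in the symmetric square of the Specht module of shape $\nu$. If a partition $\mu$ of $nd$ occurs in $\CC[\Omega_n]$, then $\sk(\mu,(d^n),(d^n))>0$ by \cite{BLMW}. Moreover $\sk\leqslant g$, and $g$ does not change when two of its arguments are transposed. The conditional positivity statements of Kumar and of Amanov and Yeliussizov therefore take the following unconditional form.

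\begin{cor}
Let $n$ and $p$ be as in Theorem \ref{t-main}. Then $\sk(n\lambda,(d^n),(d^n))>0$ for every partition $\lambda$ of $d$ with at most $2p-2$ parts. In particular, $g((n^\ell),(n^\ell),(n^\ell))>0$ for $1\leqslant\ell\leqslant2p-2$.
\end{cor}

Following Kumar, we reduce the theorem to the nonvanishing of one polynomial, namely Cayley's first hyperdeterminant of an array with $n$ directions. The papers \cite{BHI,Kumar} restrict the determinant to diagonal matrices, and in \cite{Kumar} this is what produces the signed count of Latin squares. We use other matrices and compute modulo $p$. A congruence of Glynn lets us replace $p-1$ of the $n$ directions by the extraction of a coefficient. Two difficulties remain. First, the hyperdeterminant in the other $n-p+1$ directions has to be evaluated. For suitable matrices this can be done by a second use of the same congruence. Second, the evaluation applies to arrays of size $p-1$, which is less than $n$. We overcome this by joining two such arrays so that no cross terms appear.

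Section \ref{s-main} deduces Theorem \ref{t-main} from three lemmas. The completion lemma is proved in Section \ref{s-completion}, the border lemma in Section \ref{s-border}, and the lemma on two borders in Section \ref{s-two}.

\section{Proof of the main theorem}\label{s-main}

We write $[M]f$ for the coefficient of a monomial $M$ in a polynomial $f$. Let $d\geqslant2$ be even. An \emph{array} of order $d$ and size $\ell$ is a family $T=(T(j_1,\ldots,j_d))$, where $1\leqslant j_i\leqslant\ell$, with entries in an integral domain of characteristic $0$. Its \emph{hyperdeterminant} is
\begin{equation}\label{e-Det}
\Det T=\sum_{\sigma_2,\ldots,\sigma_d\in S_\ell}\sgn(\sigma_2\cdots\sigma_d)\prod_{s=1}^{\ell}T\big(s,\sigma_2(s),\ldots,\sigma_d(s)\big).
\end{equation}
Because $d$ is even, we also have
\begin{equation}\label{e-Detsym}
\ell!\,\Det T=\sum_{\sigma_1,\ldots,\sigma_d\in S_\ell}\sgn(\sigma_1\cdots\sigma_d)\prod_{s=1}^{\ell}T\big(\sigma_1(s),\ldots,\sigma_d(s)\big).
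\end{equation}
Hence $\Det T$ does not depend on the order of the $d$ directions.

For a form $f$ of degree $n$ on $E$, let
\[
\tilde f(A_1,\ldots,A_n)=[t_1\cdots t_n]\,f(t_1A_1+\cdots+t_nA_n).
\]
This is a symmetric multilinear function. When $f$ is the determinant we denote it by $D$; it then takes integer values on integer matrices. A \emph{list} of length $\ell$ is a sequence $\cA=(A(1),\ldots,A(\ell))$ of matrices in $E$. Given $n$ lists of length $\ell$, we write $\tilde f(\cA_1,\ldots,\cA_n)$ for the array with entries $\tilde f(A_1(j_1),\ldots,A_n(j_n))$. The same notation will be used for other multilinear functions.

For $n$ equal lists, the following criterion is the one used in \cite{Kumar}; see also \cite{BI}. The freedom to choose different lists corresponds to working with the powers of the Cayley form of \cite{AY}.

\begin{lem}\label{l-criterion}
Let $n$ be even. Suppose that $\Det D(\cA_1,\ldots,\cA_n)\neq0$ for some lists $\cA_1,\ldots,\cA_n$ of length $\ell$. Then $n\lambda$ occurs in $\CC[\Omega_n]$ for every partition $\lambda$ with at most $\ell$ parts.
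\end{lem}

\begin{proof}
For a form $f$ of degree $n$, regard $\Phi_f=\ell!\,\Det\tilde f(\cA_1,\ldots,\cA_n)$ as a multilinear function of the $n\ell$ matrices $A_i(j)$, so that $\Phi_f\in(E^*)^{\otimes n\ell}$. Put the argument $A_i(j)$ in row $j$ and column $i$ of the Young diagram of $(n^\ell)$. The tensor
\[
\prod_{j=1}^{\ell}\tilde f\big(A_1(j),\ldots,A_n(j)\big)
\]
is symmetric in each row, so it lies in the image of the row symmetrizer. By \eqref{e-Detsym}, the column antisymmetrizer sends it to $\Phi_f$. Thus $\Phi_f$ lies in the image $V$ of a Young symmetrizer of shape $(n^\ell)$. Since $\Phi_{\det}\neq0$, this image is nonzero, and it is the irreducible module $S_{(n^\ell)}(E^*)$; see \cite[Lectures 4 and 6]{FH}.

The map $f\mapsto\Phi_f$ is polynomial and $\GL(E)$-equivariant. Composing it with linear functions on $V$ gives a homomorphism of modules $V^*\to\CC[\Omega_n]$. This homomorphism is nonzero, hence injective. As $V^*\cong S_{(n^\ell)}E$, the partition $(n^\ell)$ occurs.

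Now group the terms of \eqref{e-Det} according to $\sigma_2(\ell),\ldots,\sigma_d(\ell)$. This writes a hyperdeterminant of size $\ell$ as a linear combination of hyperdeterminants of subarrays of size $\ell-1$. The hypothesis therefore holds for every smaller length, and $(n^r)$ occurs for $1\leqslant r\leqslant\ell$.

Finally, $n\lambda$ is the sum of the partitions $(n^r)$, where $r$ runs over the column lengths of $\lambda$. The ring $\CC[\Omega_n]$ is a domain, so the product of the corresponding highest weight vectors is a nonzero highest weight vector of weight $n\lambda$.
\end{proof}

For the rest of the paper $n$ and $p$ are as in Theorem \ref{t-main}, and we put
\begin{equation}\label{e-km}
k=p-1,\qquad n=k+2m.
\end{equation}
Here $k$ is even, and $1\leqslant m\leqslant k$ because $n/2<p<n$.

Let $X$ be an $n\times n$ matrix whose entries are linear forms, with integer coefficients, in finitely many variables. We call such an $X$ a \emph{linear matrix}, and define
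\begin{equation}\label{e-G}
G_X(A_1,\ldots,A_{2m})=[t_1\cdots t_{2m}]\det(X+t_1A_1+\cdots+t_{2m}A_{2m}).
\end{equation}
This function is symmetric and multilinear in the $A_i$. From $n!\det A=D(A,\ldots,A)$ we get
\begin{equation}\label{e-GD}
k!\,G_X(A_1,\ldots,A_{2m})=D(A_1,\ldots,A_{2m},X,\ldots,X).
\end{equation}
A monomial is \emph{reduced} if all its exponents are at most $p-1$. Our first lemma supplies $k$ of the $n$ lists once the other $2m$ have been chosen.

\begin{lem}[Completion lemma]\label{l-completion}
Let $X$ be a linear matrix, and let $\cA_1,\ldots,\cA_{2m}$ be lists of integer matrices of length $\ell$. Suppose that some reduced monomial has a coefficient prime to $p$ in $\Det G_X(\cA_1,\ldots,\cA_{2m})$. Then there is a list $\cB$ of integer matrices of length $\ell$ such that
\[
\Det D(\cA_1,\ldots,\cA_{2m},\cB,\ldots,\cB)\not\equiv0\pmod p.
\]
\end{lem}

A \emph{line} is a row or a column of the $n\times n$ grid. A \emph{border} is a set $\Gamma$ consisting of $m$ rows and $m$ columns. Let $X_\Gamma$ be the square matrix of size $k+m$ obtained from $X$ by deleting the lines of $\Gamma$. Each line $L\in\Gamma$ has $k+m$ positions that lie on no other line of $\Gamma$. We let $\cU(L,\Gamma)$ be the list of the matrix units at the first $k$ of these positions, in their natural order.

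\begin{lem}[Border lemma]\label{l-border}
Let $X$ be a linear matrix and let $\Gamma=\{L_1,\ldots,L_{2m}\}$ be a border. Suppose that $X_\Gamma$ is upper or lower triangular, and that its diagonal entries are distinct variables $z_1,\ldots,z_{k+m}$. Then
\[
\Det G_X\big(\cU(L_1,\Gamma),\ldots,\cU(L_{2m},\Gamma)\big)=c\,(z_1\cdots z_k)^{k-m}(z_{k+1}\cdots z_{k+m})^{k},
\]
where $c$ is an integer depending only on $k$ and $m$, and $c\equiv(-1)^{m+1}\pmod p$.
\end{lem}

\begin{remark}
The monomial in Lemma \ref{l-border} is reduced. So the lemmas stated so far give Theorem \ref{t-main} for partitions with at most $p-1$ parts. This always falls short of $n$ parts.
\end{remark}

\begin{lem}[Two borders]\label{l-two}
Let $L_0,L_1,\ldots,L_{2m}$ be lines such that
\[
\Gamma^-=\{L_0,\ldots,L_{2m-1}\}\quad\text{and}\quad\Gamma^+=\{L_1,\ldots,L_{2m}\}
\]
are both borders. For $1\leqslant i\leqslant2m$ put $\cA_i^-=\cU(L_{i-1},\Gamma^-)$ and $\cA_i^+=\cU(L_i,\Gamma^+)$, and let $\cA_i$ be the list $\cA_i^-$ followed by $\cA_i^+$. Then for every linear matrix $X$,
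\[
\Det G_X(\cA_1,\ldots,\cA_{2m})=\Det G_X(\cA^-_1,\ldots,\cA^-_{2m})\cdot\Det G_X(\cA^+_1,\ldots,\cA^+_{2m}).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t-main}]
Take for $L_0,L_1,\ldots,L_{2m}$ the following lines, in this order:
\[
\text{column }m;\qquad\text{rows }1,\ldots,m;\qquad\text{columns }1,\ldots,m-1;\qquad\text{column }n.
\]
Then $\Gamma^-$ and $\Gamma^+$ are borders, and Lemma \ref{l-two} defines lists $\cA_1,\ldots,\cA_{2m}$ of length $2k$. Let $X$ be the linear matrix with
\[
X_{m+j,\,m+j}=x_j,\qquad X_{m+j,\,m+j-1}=y_j\qquad(1\leqslant j\leqslant k+m),
\]
and with all other entries zero.

Both $X_{\Gamma^-}$ and $X_{\Gamma^+}$ use the rows $m+1,\ldots,n$. The first uses the columns $m+1,\ldots,n$, so it is lower triangular with diagonal $x_1,\ldots,x_{k+m}$. The second uses the columns $m,\ldots,n-1$, so it is upper triangular with diagonal $y_1,\ldots,y_{k+m}$. Lemmas \ref{l-border} and \ref{l-two} give
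\begin{equation}\label{e-monomial}
\Det G_X(\cA_1,\ldots,\cA_{2m})=c^2\prod_{j=1}^{k}(x_jy_j)^{k-m}\prod_{j=k+1}^{k+m}(x_jy_j)^{k}.
\end{equation}
The monomial on the right is reduced, and $c^2\equiv1\pmod p$. By Lemma \ref{l-completion}, the hypothesis of Lemma \ref{l-criterion} holds with $\ell=2k=2p-2$.
\end{proof}

\section{Completion modulo a prime}\label{s-completion}

Let $\mathcal M_r$ be the set of $r\times r$ matrices of nonnegative integers whose row and column sums are all $p-1$. For $K\in\mathcal M_r$ and a matrix $W=(w_{ij})$ with commuting entries, put $K!=\prod K_{ij}!$ and $W^K=\prod w_{ij}^{K_{ij}}$. Define integers $c_K$ by
\begin{equation}\label{e-cK}
(\det W)^{p-1}=\sum_{K\in\mathcal M_r}c_KW^K.
\end{equation}
The next congruence is due to Glynn \cite{Glynn98,Glynn10}. Its proof is short, and we include it.

\begin{prop}[Glynn]\label{p-Glynn}
For every $r\geqslant1$ and $K\in\mathcal M_r$ we have $K!\,c_K\equiv(-1)^r\pmod p$.
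\end{prop}

\begin{proof}
Work over an algebraic closure of $\FF_p$. The ideal $(u_1^p,\ldots,u_r^p)$ of the polynomial ring in $u_1,\ldots,u_r$ is stable under linear substitutions. The part of degree $r(p-1)$ of the quotient ring is spanned by $(u_1\cdots u_r)^{p-1}$. So $\GL_r$ acts on this part by a polynomial character of degree $r(p-1)$, which must be $\det^{p-1}$. That is,
\[
(\det W)^{p-1}=\big[(u_1\cdots u_r)^{p-1}\big]\prod_{i=1}^r\Big(\sum_{j=1}^r w_{ij}u_j\Big)^{p-1}=(p-1)!^{\,r}\sum_{K\in\mathcal M_r}\frac{W^K}{K!}.
\]
Now apply Wilson's theorem.
\end{proof}

We also need to bring a reduced monomial into a standard form. The following lemma reflects the known irreducibility of the truncated symmetric powers \cite{Doty}.

\begin{lem}\label{l-subst}
Let $h\in\FF_p[u_1,\ldots,u_N]$ be homogeneous of degree $\ell(p-1)$, and suppose that $h$ contains a reduced monomial. Then $N\geqslant\ell$, and after a suitable invertible linear substitution over $\FF_p$ the polynomial $h$ contains $(u_1\cdots u_\ell)^{p-1}$.
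\end{lem}

\begin{proof}
The inequality follows from the degree. Among the reduced monomials that appear in $h$ after some substitution, let $u^e$ be the lexicographically largest. We may assume that it appears in $h$ itself, with coefficient $h_e\neq0$. If $u^e\neq(u_1\cdots u_\ell)^{p-1}$, then there are $i<j$ with $e_i\leqslant p-2$ and $e_j\geqslant1$.

Replace $u_j$ by $u_j+tu_i$. The coefficient of $u^eu_i/u_j$ in the result is a polynomial in $t$ of degree at most $e_i+1\leqslant p-1$. Its linear term is $e_jh_et$, which is nonzero. So this polynomial is nonzero at some $t\in\FF_p$. But $u^eu_i/u_j$ is reduced and larger than $u^e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-completion}]
By \eqref{e-GD}, the integer polynomial $h=\Det G_X(\cA_1,\ldots,\cA_{2m})$ is homogeneous of degree $\ell k$. Apply Lemma \ref{l-subst} to its reduction modulo $p$. Lift the substitution to the integers, make it in $X$, and set all variables other than $u_1,\ldots,u_\ell$ equal to zero. In this way we may assume that
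\[
X=u_1B(1)+\cdots+u_\ell B(\ell),\qquad\big[(u_1\cdots u_\ell)^k\big]h\not\equiv0\pmod p,
\]
where $\cB=(B(1),\ldots,B(\ell))$ is a list of integer matrices. It is enough to prove
\begin{equation}\label{e-merge}
\Det D(\cA_1,\ldots,\cA_{2m},\cB,\ldots,\cB)\equiv(-1)^\ell\big[(u_1\cdots u_\ell)^k\big]h\pmod p.
\end{equation}

Expand both hyperdeterminants by \eqref{e-Det}, and fix $\sigma_2,\ldots,\sigma_{2m}$. For a vector $\alpha$ of $\ell$ nonnegative integers with sum $k$, let $d_s(\alpha)$ be the value of
\[
D\big(A_1(s),A_2(\sigma_2(s)),\ldots,A_{2m}(\sigma_{2m}(s)),\,\cdot\,,\ldots,\,\cdot\,\big)
\]
when $\alpha_j$ of the last $k$ arguments are equal to $B(j)$, for each $j$. Write $K_s$ for row $s$ of a matrix $K$, and leave out the factor $\sgn(\sigma_2\cdots\sigma_{2m})$, which is common to both sides.

On the left side of \eqref{e-merge}, group the choices of $\sigma_{2m+1},\ldots,\sigma_n$ by the matrix $K\in\mathcal M_\ell$ with $K_{sj}=\#\{i>2m:\sigma_i(s)=j\}$. By \eqref{e-cK}, the signs of the choices in one group add up to $c_K$. The contribution to the left side is therefore
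\begin{equation}\label{e-left}
\sum_{K\in\mathcal M_\ell}c_K\prod_{s=1}^\ell d_s(K_s).
\end{equation}
By \eqref{e-GD} and the multinomial theorem, the contribution to $[(u_1\cdots u_\ell)^k]h$ is
\begin{equation}\label{e-right}
\big[(u_1\cdots u_\ell)^k\big]\prod_{s=1}^\ell\sum_\alpha\frac{d_s(\alpha)\,u^\alpha}{\alpha_1!\cdots\alpha_\ell!}=\sum_{K\in\mathcal M_\ell}\frac1{K!}\prod_{s=1}^\ell d_s(K_s).
\end{equation}
Each $K!$ is prime to $p$. By Proposition \ref{p-Glynn}, the sum \eqref{e-left} is congruent to $(-1)^\ell$ times \eqref{e-right}. Summing over $\sigma_2,\ldots,\sigma_{2m}$ gives \eqref{e-merge}.
\end{proof}

\section{Proof of the border lemma}\label{s-border}

We first evaluate the hyperdeterminant of an array of minors. The computation is carried out in an exterior algebra, where the determinant defining the entries turns into a permanent.

\begin{lem}\label{l-minors}
Let $Y$ be a $k\times k$ matrix over a field of characteristic $0$, and let $T_Y$ be the array of order $2m$ and size $k$ given by
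\[
T_Y(i_1,\ldots,i_m,j_1,\ldots,j_m)=\det\big(Y_{i_a j_b}\big)_{1\leqslant a,b\leqslant m}.
\]
Then $k!\,\Det T_Y=\gamma\,(\det Y)^m$, where $\gamma$ is an integer depending only on $k$ and $m$, and $\gamma\equiv(-1)^m\pmod p$.
\end{lem}

\begin{proof}
Take anticommuting generators $\xi_{ai}$ and $\eta_{ai}$, for $1\leqslant a\leqslant m$ and $1\leqslant i\leqslant k$, and put
\begin{gather*}
v=\prod_{a=1}^m\prod_{i=1}^k\xi_{ai}\eta_{ai},\qquad
q_{ab}=\sum_{i,j=1}^kY_{ij}\,\xi_{ai}\eta_{bj},\\
F=\sum_{i_1,\ldots,i_m,\,j_1,\ldots,j_m}T_Y(i_1,\ldots,i_m,j_1,\ldots,j_m)\prod_{a=1}^m\xi_{ai_a}\eta_{aj_a}.
\end{gather*}
Products of two generators commute with each other. For $\sigma,\tau\in S_k$ we have
\[
\prod_{s=1}^k\xi_{a\sigma(s)}\eta_{a\tau(s)}=\sgn(\sigma\tau)\prod_{s=1}^k\xi_{as}\eta_{as}.
\]
Terms with a repeated generator vanish, so \eqref{e-Detsym} gives
\begin{equation}\label{e-Fk}
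F^k=k!\,(\Det T_Y)\,v.
\end{equation}

Next expand each entry of $T_Y$ as a sum over $\pi\in S_m$. The sign of $\pi$ is absorbed by reordering the $\eta$'s:
\[
\sgn(\pi)\prod_{a=1}^m\xi_{ai_a}\eta_{aj_a}=\prod_{a=1}^m\xi_{ai_a}\eta_{\pi(a)j_{\pi(a)}}.
\]
Thus, for the $m\times m$ matrix $Q=(q_{ab})$, whose entries commute,
\begin{equation}\label{e-per}
F=\sum_{\pi\in S_m}\prod_{a=1}^mq_{a\pi(a)}=\per Q.
\end{equation}

Let $W=(w_{ab})$ be an $m\times m$ matrix of commuting variables. The element $\sum w_{ab}q_{ab}$ is bilinear in the $\xi$'s and $\eta$'s, with matrix $W\otimes Y$. Hence
\[
\frac1{(mk)!}\Big(\sum_{a,b}w_{ab}q_{ab}\Big)^{mk}=\det(W\otimes Y)\,v=(\det W)^k(\det Y)^m\,v.
\]
Comparing the coefficients of $W^K$ by means of \eqref{e-cK}, we find
\begin{equation}\label{e-QK}
Q^K=K!\,c_K\,(\det Y)^m\,v\qquad(K\in\mathcal M_m).
\end{equation}

Write $(\per W)^k=\sum_{K\in\mathcal M_m}b_KW^K$. Equations \eqref{e-Fk}, \eqref{e-per} and \eqref{e-QK} give the asserted identity with $\gamma=\sum_Kb_K\,K!\,c_K$. By Proposition \ref{p-Glynn},
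\[
\gamma\equiv(-1)^m\sum_Kb_K=(-1)^m(m!)^{p-1}\equiv(-1)^m\pmod p,
\]
where the last step uses $m<p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-border}]
The order of the lines does not affect the hyperdeterminant. So we may assume that $L_1,\ldots,L_m$ are the rows of $\Gamma$ and $L_{m+1},\ldots,L_{2m}$ are its columns. Move these rows and columns to the front, keeping the order of the others. This multiplies all determinants in \eqref{e-G} by one sign $\varepsilon$, and puts $X$ in the block form
\[
\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_\Gamma\end{pmatrix}.
\]
The entry of our array at $(i_1,\ldots,i_m,j_1,\ldots,j_m)$ is then
\[
\varepsilon\,[t_1\cdots t_{2m}]\det\begin{pmatrix}X_{11}&X_{12}+R\\X_{21}+C&X_\Gamma\end{pmatrix},
\]
where the only nonzero entries of $R$ and $C$ are $R_{ai_a}=t_a$ and $C_{j_bb}=t_{m+b}$, for $1\leqslant a,b\leqslant m$.

Over the field of rational functions, this determinant equals
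\[
\det X_\Gamma\cdot\det\big(X_{11}-(X_{12}+R)X_\Gamma^{-1}(X_{21}+C)\big).
\]
Its part of degree $2m$ in the $t$'s is $(-1)^m\det X_\Gamma\cdot\det(RX_\Gamma^{-1}C)$. Let $Y$ be the upper left $k\times k$ block of $X_\Gamma^{-1}$. The $(a,b)$ entry of $RX_\Gamma^{-1}C$ is $t_aY_{i_aj_b}t_{m+b}$. Therefore
\[
G_X\big(\cU(L_1,\Gamma),\ldots,\cU(L_{2m},\Gamma)\big)=\varepsilon(-1)^m(\det X_\Gamma)\,T_Y.
\]
Since $k$ is even, Lemma \ref{l-minors} shows that the hyperdeterminant of this array is
\[
\frac{\gamma}{k!}\,(\det X_\Gamma)^k(\det Y)^m.
\]

As $X_\Gamma$ is triangular, $\det X_\Gamma=z_1\cdots z_{k+m}$ and $\det Y=(z_1\cdots z_k)^{-1}$. This gives the stated formula with $c=\gamma/k!$. The hyperdeterminant has integer coefficients, so $c$ is an integer. Finally $k!\equiv-1\pmod p$, whence $c\equiv(-1)^{m+1}\pmod p$.
\end{proof}

\section{Proof for two borders}\label{s-two}

The hyperdeterminant is known to be multiplicative on direct sums; see, for instance, \cite{Amanov}. We use a block triangular version of this fact.

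\begin{proof}[Proof of Lemma \ref{l-two}]
Put $T=G_X(\cA_1,\ldots,\cA_{2m})$, an array of size $2k$. We claim that
\begin{equation}\label{e-zero}
T(j_1,\ldots,j_{2m})=0\quad\text{if $j_i>k$ and $j_{i+1}\leqslant k$ for some $i<2m$.}
\end{equation}
In that case $A_i(j_i)$ belongs to $\cU(L_i,\Gamma^+)$ and $A_{i+1}(j_{i+1})$ belongs to $\cU(L_i,\Gamma^-)$. So in \eqref{e-G} both $t_i$ and $t_{i+1}$ appear only on the line $L_i$. A determinant is linear in each line, and hence has no term divisible by $t_it_{i+1}$. This proves \eqref{e-zero}.

Consider a nonzero term in the expansion \eqref{e-Det} of $\Det T$. Let $\sigma_1$ be the identity and put $H_i=\{s:\sigma_i(s)>k\}$. By \eqref{e-zero},
\[
\{k+1,\ldots,2k\}=H_1\subseteq H_2\subseteq\cdots\subseteq H_{2m}.
\]
Each $H_i$ has $k$ elements, so all these sets are equal. Thus every $\sigma_i$ is the product of a permutation of $\{1,\ldots,k\}$ and a permutation of $\{k+1,\ldots,2k\}$. The sum over such permutations is the product of the two hyperdeterminants of size $k$ in the lemma.
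\end{proof}

The smallest case can be checked directly. For $n=4$ we have $p=3$, $k=2$ and $m=1$. Writing $E_{ij}$ for the matrix units, the lists in the proof of Theorem \ref{t-main} are
\[
\cA_1=(E_{21},E_{31},E_{11},E_{12}),\qquad\cA_2=(E_{12},E_{13},E_{24},E_{34}),
\]
and
\[
X=\begin{pmatrix}0&0&0&0\\y_1&x_1&0&0\\0&y_2&x_2&0\\0&0&y_3&x_3\end{pmatrix},\qquad
G_X(\cA_1,\cA_2)=\begin{pmatrix}-x_2x_3&y_2x_3&0&0\\0&-x_1x_3&0&0\\0&0&y_2y_3&-x_1y_3\\0&0&0&y_1y_3\end{pmatrix}.
\]
The second matrix has determinant $x_1x_2x_3^2\,y_1y_2y_3^2$, in agreement with \eqref{e-monomial}.

It is essential that the two borders differ. If we took $L_{2m}=L_0$, then Lemma \ref{l-two} would give the square of the monomial in Lemma \ref{l-border}, which is not reduced. Changing one column is enough to place the two monomials on disjoint diagonals of $X$. Minors with disjoint leading monomials play a similar role in the Frobenius splitting of spaces of matrices \cite{Knutson}.

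Our lists do not consist of diagonal matrices, and the proof of the border lemma uses Schur complements. For these reasons the argument gives no new case of Conjecture \ref{c-AT}, and it does not cover the analogue of Theorem \ref{t-Kumar} for the permanent. Nor does it reach the partition $(n^\ell)$ with $\ell=n^2$, whose occurrence is considered in \cite{BI}.

\end{document}
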